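\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\qed}{\hfill$\square$\bigskip}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On electric resistances and growth for primitive association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in a graph of valency $k$ belonging to a primitive association scheme, the resistance between any two points is $\frac2k(1+O(\frac1k))$, with an absolute constant. The only exceptions are the schemes containing a cycle or a two-dimensional grid, and these have all valencies at most $12$. This follows from a growth theorem: if the least valency exceeds the kissing number of $\mathbb R^d$, then every graph of the scheme is at least $(d+1)$-dimensional. We also prove that small doubling forces bounded least valency. Neither commutativity nor automorphisms are assumed.
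\end{abstract}

\section{Introduction}

Biggs \cite{biggs} showed how to read off the resistances in a distance-regular graph from its intersection array. He conjectured that, for valency at least $3$, they differ by a factor of at most $\frac{195}{101}$. Markowsky and Koolen \cite{mk} proved this, and Koolen, Markowsky and Park \cite{kmp} then found that the factor tends to $1$ as the valency grows (see also \cite{km}).

\begin{theorem}[\cite{kmp}]\label{old}
In a distance-regular graph of valency $k\ge3$ and diameter at least $3$, the largest resistance between two distinct vertices is less than $1+\frac6k$ times the smallest.
\end{theorem}

The proofs rest on inequalities between the entries of the intersection array. Nothing of this kind is available in a general association scheme, although resistances there can still be computed \cite{jsj}. For vertex-transitive graphs, Tessera and Tointon \cite{tt} obtained sharp bounds on resistance in terms of order, valency and diameter. Their work depends on the structure theory of approximate groups \cite{bgt}, whereas a scheme need have no nontrivial automorphism.

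We will show that the phenomenon in Theorem \ref{old} occurs throughout the class of primitive schemes. By a graph of a scheme we mean any simple graph formed by a nonempty union of its relations. We call a primitive scheme {\em toroidal} if one of its graphs has valency at most $2$, or is locally a square or triangular grid (see Section \ref{schemes}). Write $R(x,y)$ for the resistance between $x$ and $y$.

\begin{theorem}\label{res}
There is an absolute constant $C$ with the following property. If $G$ is a graph of valency $k$ in a primitive association scheme which is not toroidal, then for all distinct points $x,y$,
\begin{equation}
\frac2k\Big(1-\frac1k\Big)\le R(x,y)\le\frac2k\Big(1+\frac Ck\Big).
\end{equation}
In particular, this holds in every primitive scheme having a relation of valency greater than $12$.
\end{theorem}

The conclusion fails for every sufficiently large toroidal scheme, so the exceptions are the right ones. Behind Theorem \ref{res} is a statement about dimension. Let $n$ be the number of points, $\kappa$ the least valency of a graph of the scheme, and $b(r)$ the number of points in a ball of radius $r$ in $G$. Let $\tau_d$ be the kissing number of $\mathbb R^d$, that is, the largest number of unit vectors in $\mathbb R^d$ with mutual distances at least $1$. For an integer $d\ge1$ consider the hypothesis

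\medskip
$(H_d)$\quad the scheme is primitive, and either $\kappa>\tau_d$, or $d=2$ and the scheme is not toroidal.

\begin{theorem}\label{dim}
There are constants $c_d,C_d>0$ such that every graph $G$ of valency $k$, with adjacency matrix $A$, in a scheme satisfying $(H_d)$ has the following properties.

(i) $b(r)\ge c_d\min\{n,\,kr^{d+1}\}$ for all integers $r\ge1$.

(ii) For $0<\delta\le\frac14$, the matrix $I-A/k$ has at most $C_d\,\delta^{(d+1)/2}\,n/k$ eigenvalues in $(0,\delta]$, counted with multiplicity.
\end{theorem}

The threshold $\tau_d$ is best possible for $d=1,2,4,8$. The same method gives a product theorem for primitive schemes. It may be compared with the finiteness theorem of \cite{pkm} for distance-regular graphs with bounded $b(2)/b(1)$.

\begin{theorem}\label{prod}
For every $K\ge1$ there is $\kappa_0$ such that, in a primitive scheme with $\kappa>\kappa_0$, every graph satisfies $b(2)>\min\{n/2,\,K\,b(1)\}$.
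\end{theorem}

It is known that the least valency of a primitive scheme is bounded in terms of the dimension of a nontrivial eigenspace. See Evdokimov and Ponomarenko \cite{ep}, and \cite{bz,zhao} for the use of nearest neighbors and kissing numbers in low dimensions. Our difficulty is that slow growth over a limited range of radii does not obviously supply a small eigenspace. Instead we maximize a functional over all spherical embeddings of the scheme. The maximizer may have arbitrarily large dimension, but we show that it is nearly $d$-dimensional at the scale of nearest neighbors. The plan of extracting a finite-dimensional space from slow growth follows Kleiner \cite{kleiner}. We also borrow from dynamics the principle that a compact invariant set of a smooth map with compact derivative is finite-dimensional \cite{mane}.

Sections \ref{schemes} and \ref{elec} collect the facts we need about schemes and resistance. Section \ref{results} states our main inequality, Theorem \ref{main}, and deduces Theorems \ref{res} and \ref{dim} from it. The inequality is proved in Section \ref{proof}, apart from a planar case treated in Section \ref{plane}. Theorem \ref{prod} is proved in Section \ref{doubling}, and Section \ref{conc} discusses sharpness.

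\section{Association schemes}\label{schemes}

Let $X$ be a set of $n\ge2$ points. An {\em association scheme} on $X$ is a partition of $X\times X$ into {\em relations} such that the diagonal is a relation, the transpose of a relation is a relation, and the real span $\cA$ of the adjacency matrices of the relations is closed under multiplication. Every matrix in $\cA$ has constant diagonal and constant row and column sums. Applying a function to the entries of a matrix in $\cA$ gives another matrix in $\cA$. The {\em valency} of a relation is the row sum of its matrix. The scheme is {\em primitive} if all of its graphs are connected. Examples are the distance partition of a primitive distance-regular graph and the orbits on pairs of a primitive permutation group.

A graph is {\em locally a square grid} if each of its balls of radius $3$ is isomorphic, as a rooted induced subgraph, to such a ball in the infinite square grid. Locally triangular grids are defined in the same way. The following lemma accounts for the last sentence of Theorem \ref{res}.

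\begin{lemma}\label{twelve}
Every relation of a toroidal scheme has valency at most $12$.
\end{lemma}

{\bf Proof:} If a connected graph of the scheme has valency at most $2$, then its distance matrices lie in $\cA$ and have row sums at most $2$, and we are done.

Suppose a graph of the scheme is locally a grid. Filling in its quadrangles with unit squares, or its triangles with equilateral triangles, gives a closed flat surface. The graph is therefore a quotient of the grid, whose vertex set is a lattice $\Lambda$, by a group of isometries of $\Lambda$. Let $\Omega$ be the group of linear isometries of $\Lambda$, of order $8$ or $12$. For an orbit $O$ of $\Omega$ on $\Lambda$, the operator $f\mapsto\sum_{u\in O}f(\cdot+u)$ commutes with all isometries of $\Lambda$. It thus descends to a nonnegative integer matrix $B_O$ on $X$ with row sums at most $12$.

For the two shortest nonzero orbits, $B_O$ is the matrix of the edges, or of the pairs at distance two with exactly two common neighbors. Both matrices lie in $\cA$. These two orbit sums generate the ring $\mathbb Z[\Lambda]^\Omega$. For the square grid this is the theorem on symmetric polynomials in $s+s^{-1}$ and $t+t^{-1}$. For the triangular grid it is the case $G_2$ of the theorem that the orbit sums of the fundamental weights generate the Weyl group invariants \cite[VI.3.4]{bourbaki}. Hence every $B_O$ lies in $\cA$. Every pair of points is in the support of some $B_O$, and the lemma follows. \qed

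An {\em embedding} of the scheme assigns to each $x\in X$ a unit vector $\hat x$ in a Euclidean space, so that $\sum_x\hat x=0$ and the Gram matrix $\Gamma=(\langle\hat x,\hat y\rangle)$ lies in $\cA$. The Gram matrices of embeddings form a compact set. In a primitive scheme every embedding is injective: otherwise the pairs of distinct points with $\hat x=\hat y$ would form a connected graph, and the embedding would be constant. Put $g_{xy}=\max\{\Gamma_{xy},0\}$ and
\begin{equation}
N(\rho)=|\{y:|\hat x-\hat y|\le\rho\}|,\qquad V(\beta)=\sum_yg_{xy}^\beta,\qquad W=\sum_y\Gamma_{xy}^2.
\end{equation}
These numbers do not depend on $x$, and $V(\beta)\le W$ for $\beta\ge2$.

\begin{lemma}\label{rows}
Let $B\in\cA$ be symmetric, nonzero and entrywise nonnegative, and suppose each row $B_x$ has at most $m\le n/2$ nonzero entries. Then there is an embedding with $W\le2m$ and $|\hat x-\hat y|\le\sqrt2\,|B_x-B_y|/|B_x|$.
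\end{lemma}

{\bf Proof:} Let $s$ be the row sum, $J$ the all-ones matrix, and $B'=B-\frac snJ$. By Cauchy--Schwarz $s^2\le m|B_x|^2$, so $|B'_x|^2=|B_x|^2-s^2/n\ge\frac12|B_x|^2$. Take $\hat x=B'_x/|B'_x|$. The bound on distances is clear. Since $B'$ has operator norm at most $s$, we have $W=(\Gamma^2)_{xx}\le\|\Gamma\|\le s^2/|B'_x|^2\le2m$. \qed

\section{Electric resistance on the graphs of a scheme}\label{elec}

Let $G$ be a connected graph of the scheme with valency $k$, each edge being a unit resistor. Let $\Delta=I-A/k$. For an eigenvalue $\lambda$ of $\Delta$ with multiplicity $m_\lambda$, the spectral projection $E_\lambda$ lies in $\cA$, so its diagonal entries equal $m_\lambda/n$. The voltage $f$ produced by a unit current from $x$ to $y$ satisfies $k\Delta f=e_x-e_y$, where $e_x$ is the indicator vector of $x$. Thus
\[
kR(x,y)=\sum_{\lambda>0}\frac1\lambda\,|E_\lambda(e_x-e_y)|^2.
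\]
Inserting $\frac1\lambda=1+(1-\lambda)+\frac{(1-\lambda)^2}\lambda$ and using $|E_\lambda(e_x-e_y)|^2\le4m_\lambda/n$, we obtain for $x\ne y$
\begin{equation}\label{green}
2-\frac2k\ \le\ kR(x,y)\ \le\ 2+\frac4n\sum_{\lambda>0}\frac{(1-\lambda)^2}\lambda\,m_\lambda .
\end{equation}
Now $\sum_\lambda(1-\lambda)^2m_\lambda=\tr(A^2)/k^2=n/k$, so the eigenvalues $\lambda>\frac14$ contribute at most $16/k$ to the right side. The problem is therefore to count the small eigenvalues.

\section{Results on embeddings}\label{results}

The following is our main inequality.

\begin{theorem}\label{main}
For each $d$ there is a constant $C$ such that, for every embedding of a scheme satisfying $(H_d)$ and every $0<\rho\le1$ with $N(\rho)>1$,
\begin{equation}
N(\rho)\le C\rho^{d+1}W.
\end{equation}
\end{theorem}

We first show how it gives the results in the introduction. The use of a spectral projection as an embedding follows Lyons and Oveis Gharan \cite{log}.

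\medskip
{\bf Proof of Theorem \ref{dim}:} For $(ii)$, let $\Pi=\sum_{0<\lambda\le\delta}E_\lambda$ have rank $m>0$. Then $\Gamma=\frac nm\Pi$ is the Gram matrix of an embedding with $W=n/m$. The average of $|\hat x-\hat y|^2$ over the neighbors $y$ of $x$ is $2(\Delta\Gamma)_{xx}\le2\delta$. Hence $N(2\sqrt\delta)\ge1+k/2$, and Theorem \ref{main} gives $k/2\le C(2\sqrt\delta)^{d+1}n/m$, as required.

For $(i)$, let $c\le\frac12$ be small in terms of $d$, and suppose $r$ is the least positive integer with $b(r)<c\min\{n,kr^{d+1}\}$. Then $r^{d+1}>1/c$. Since $\lfloor r/2\rfloor\ge r/3$, minimality gives $b(\lfloor r/2\rfloor)\ge3^{-d-1}b(r)$. Apply Lemma \ref{rows} to $B_{xy}=\max\{r-\partial(x,y),0\}$, where $\partial$ is the distance in $G$. We have $|B_x|^2\ge(r/2)^2\,3^{-d-1}b(r)$, while $|B_x-B_y|^2\le b(r)$ for adjacent $x,y$. We obtain an embedding with $W\le2b(r)$ in which all edges have length at most $\rho=3^{d+1}/r$, and $\rho\le1$ if $c$ is small. By Theorem \ref{main},
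\[
k<N(\rho)\le2C\rho^{d+1}b(r)<2C\,3^{(d+1)^2}ck,
\]
which is false for small $c$. \qed

{\bf Proof of Theorem \ref{res}:} Use Theorem \ref{dim}$(ii)$ with $d=2$. For $j\ge2$, the eigenvalues in $(2^{-j-1},2^{-j}]$ contribute at most $8C_2\,2^{-j/2}/k$ to the right side of (\ref{green}). Summing over $j$ gives the result. \qed

Since $\Delta$ is symmetric and its spectral projections have constant diagonal, the hitting times of simple random walk on $G$ are symmetric. By the commute time identity \cite[Chapter 2]{lp} they equal $nkR(x,y)/2$. Under the hypothesis of Theorem \ref{res}, the walk therefore takes expected time $n(1+O(1/k))$ to travel between any two distinct points.

\section{Proof of Theorem \ref{main}}\label{proof}

Throughout this section the scheme is primitive. We need three lemmas, the first of which is a standard covering estimate. We write $\|U\|_2$ for the Hilbert--Schmidt norm.

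\begin{lemma}\label{cover}
Let $U$ be a linear map between Euclidean spaces with singular values $s_i$, and let $h(\eps)=\sum_{s_i\ge\eps}\log(3s_i/\eps)$. The image of the unit ball under $U$ is covered by at most $e^{h(\eps)}$ sets of diameter at most $4\eps$. Moreover,
\[
h(\eps)\le\frac{2\|U\|_2^2}{\eps^2},\qquad\int_0^\infty h(\eps)\,\eps\,d\eps\le\|U\|_2^2 .
\]
\end{lemma}

{\bf Proof:} The image lies within $\eps$ of the ellipsoid $E$ spanned by its semi-axes of length at least $\eps$. Take a maximal $\eps$-separated subset of $E$. In the span of $E$, the open balls of radius $\eps/2$ about its points are disjoint and lie in $\frac32E$, so there are at most $e^{h(\eps)}$ of them. The balls of radius $2\eps$ with the same centers cover the image. The last two bounds follow from $\log3t\le2t^2$ for $t\ge1$ and from $\int_0^1t\log(3/t)\,dt<1$. \qed

The second lemma says that an extremal embedding consists of fixed points of a single nonlinear map.

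\begin{lemma}\label{euler}
Let $\beta\ge8$ and let $\psi$ be a differentiable function. Suppose that an embedding maximizes $\psi(V(\beta))/W$, and that $V=V(\beta)$ satisfies $\psi(V)>0$ and $\gamma:=V\psi'(V)/\psi(V)\ge1$. Then there is a linear map $T$ such that
\begin{equation}\label{fix}
\|T\|\le\frac\beta{\beta-2},\qquad\hat x=\frac1V\,T\sum_zg_{xz}^{\beta-1}\hat z\quad\mbox{for all }x\in X.
\end{equation}
\end{lemma}

{\bf Proof:} Define the symmetric matrix $P\in\cA$ by
\[
P_{xz}=\frac{\gamma\beta}Vg_{xz}^{\beta-1}-\frac2W\Gamma_{xz}.
\]
The derivative of $\log(\psi(V)/W)$ along a variation $\dot\Gamma$ of the Gram matrix is $\frac1n\tr(P\dot\Gamma)$. Put $\mu=\frac1n\tr(P\Gamma)=\gamma\beta-2$ and $B=P-\mu I$. For small real $t$, the matrix $(I+tB)\Gamma(I+tB)$ lies in $\cA$, is positive semidefinite and has zero row sums. Divided by its diagonal entry, it is the Gram matrix of an embedding. For this variation,
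\[
\dot\Gamma=B\Gamma+\Gamma B-\tfrac2n\tr(B\Gamma)\,\Gamma,\qquad0=\tr(P\dot\Gamma)=2\tr(B^2\Gamma)=2\sum_x\Big|\sum_zB_{xz}\hat z\Big|^2.
\]
Therefore
\[
\frac{\gamma\beta}V\sum_zg_{xz}^{\beta-1}\hat z=(\mu I+Q)\hat x,\qquad\mbox{where }\ Qw=\frac2W\sum_z\langle w,\hat z\rangle\hat z .
\]
As $Q$ is positive semidefinite, $T=\gamma\beta(\mu I+Q)^{-1}$ has norm at most $\gamma\beta/(\gamma\beta-2)\le\beta/(\beta-2)$. \qed

We now look at such an embedding on the scale $\beta^{-1/2}$. With $V=V(\beta)$, put
\begin{equation}
\xi_{xy}=\sqrt\beta\,(\hat y-\hat x),\qquad\sigma=\min_{x\ne y}|\xi_{xy}|,\qquad S_xw=\frac{\beta-1}{\beta V}\sum_zg_{xz}^{\beta-2}\langle w,\xi_{xz}\rangle\xi_{xz}.
\end{equation}
The operator $S_x$ is positive semidefinite, and $\Gamma_{xz}=1-|\xi_{xz}|^2/(2\beta)$.

\begin{lemma}\label{reg}
There is an absolute constant $\beta_0\ge8$ such that, for every $M\ge1$, there are constants $C(M)$ and $\alpha=\alpha(M)\in(0,1]$ with the following property. Suppose that $\beta\ge\beta_0+100\log M$, and that an embedding satisfies (\ref{fix}), $V>2$ and $V(\beta/4)\le MV$. Then

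(i) $|\xi_{xy}-TS_x\xi_{xy}|\le C(M)|\xi_{xy}|^2$ whenever $|\xi_{xy}|\le1$;

(ii) $\sigma\le C(M)V^{-2\alpha}$;

(iii) $\kappa\le C(M)$.
\end{lemma}

{\bf Proof:} Below, $C_0$ is a sufficiently large absolute constant, and $\beta_0$ is chosen after $C_0$. Since $g_{xz}\le e^{-|\xi_{xz}|^2/(2\beta)}$ and $\beta-3\ge\beta/2$, we have
\begin{equation}\label{tail}
\sum_zg_{xz}^{\beta-3}e^{|\xi_{xz}|^2/8}\le V(\beta/4)\le MV.
\end{equation}
In particular $\tr S_x\le C_0M$. Subtract the equations (\ref{fix}) for $x$ and $y$. As $\sum_zg_{xz}^{\beta-1}$ is independent of $x$, we may replace $\hat z$ by $\hat z-\hat x$ in the difference, and we get
\begin{equation}\label{diff}
\xi_{xy}=\frac1V\,T\sum_z\big(g_{yz}^{\beta-1}-g_{xz}^{\beta-1}\big)\xi_{xz}.
\end{equation}

Let $w=\xi_{xy}$ with $|w|\le1$. We have $\Gamma_{yz}-\Gamma_{xz}=\frac1\beta(\langle w,\xi_{xz}\rangle-\frac12|w|^2)$. Taylor's theorem for the function $\max\{t,0\}^{\beta-1}$ gives
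\[
\Big|g_{yz}^{\beta-1}-g_{xz}^{\beta-1}-\frac{\beta-1}\beta g_{xz}^{\beta-2}\langle w,\xi_{xz}\rangle\Big|\le|w|^2(1+|\xi_{xz}|)^2\big(g_{xz}^{\beta-3}+g_{yz}^{\beta-3}\big).
\]
Insert this in (\ref{diff}), and apply (\ref{tail}) at both $x$ and $y$, noting that $|\xi_{xz}|\le1+|\xi_{yz}|$. We obtain
\begin{equation}\label{lin}
|w-TS_xw|\le C_0M|w|^2,
\end{equation}
which proves $(i)$.

For the remaining parts, let $\nu(r)$ be the number of $y$ with $|\xi_{xy}|\le r$. This is independent of $x$, so any set of diameter at most $r$ in the metric $|\xi_{yz}|$ has at most $\nu(r)$ points. Define $r_0$ and $L>0$ by
\[
r_0=\frac1{8C_0M},\qquad L^2=\frac{\beta_0}4+25\log M,
\]
so that $r_0\le1\le L$ and $4L^2\le\beta$. We make three claims, in which $C',C''$ depend only on $M$.

\medskip
$(a)$ $\nu(L)\ge V/2$. Indeed, by (\ref{tail}) the points with $|\xi_{xz}|>L$ contribute at most $Me^{-L^2/8}V\le V/2$ to $V$, and every other point contributes at most $1$.

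\medskip
$(b)$ $\nu(r)\le C'\nu(r/2)$ for $r\le r_0$. By (\ref{lin}), each $\xi_{xy}$ of length at most $r$ lies within $r/8$ of the image under $TS_x$ of the ball of radius $r$. Since $\|TS_x\|_2\le\frac43\tr S_x\le\frac43C_0M$, Lemma \ref{cover} covers this image by $C'$ sets of diameter at most $r/4$. The points $y$ thus fall into $C'$ classes of diameter at most $r/2$.

\medskip
$(c)$ $\nu(L)\le C''\nu(r_0)$. Let $|\xi_{xy}|\le L$. If $|\xi_{xz}|>2L$, then $|\xi_{yz}|>L$ and $|\xi_{xz}|\le2|\xi_{yz}|$. By (\ref{tail}), the total contribution of these $z$ to (\ref{diff}) has length at most
\[
4M\sup_{t\ge L}te^{-t^2/8}\le C_0Me^{-L^2/10}=C_0M^{-3/2}e^{-\beta_0/40}\le r_0/4 .
\]
Each of the other $z$ has $|\xi_{xz}|^2\le4L^2\le\beta$, and hence $g_{xz}^\beta\ge e^{-4L^2}$. Their number $m$ is therefore at most $e^{4L^2}V$. Their contribution to (\ref{diff}) lies in the image of the unit ball of $\mathbb R^m$ under the map
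\[
Uf=\frac{\sqrt m}V\,T\sum_{|\xi_{xz}|\le2L}f_z\,\xi_{xz}.
\]
This map is independent of $y$, and $\|U\|_2\le3Lm/V\le3Le^{4L^2}$. Lemma \ref{cover} covers the image by $C''$ sets of diameter at most $r_0/2$. The points $y$ thus fall into $C''$ classes of diameter at most $r_0$.

\medskip
By $(b)$ and $(c)$, we have $\nu(r)\le D\,\nu(r/2)$ for all $r\le L$, where $D=\max\{2,C'C''\}$. As $V>2$, claim $(a)$ gives $\sigma\le L$. The pairs at distance $\sigma$ form a graph of the scheme, so $\kappa<\nu(\sigma)\le D\,\nu(\sigma/2)=D$. This is $(iii)$. Halving $L$ until it falls below $\sigma$ gives
\[
V/2\le\nu(L)\le D^{1+\log_2(L/\sigma)},
\]
which is $(ii)$ with $2\alpha=1/\log_2D$. \qed

We can now prove Theorem \ref{main}. Fix $d$, and let $M=2^{d+1}$ and $\alpha=\alpha(M)$. For a parameter $v>2$ define
\begin{equation}
\psi(V)=V\big(1-(v/V)^\alpha\big),\qquad\omega(\beta)=\beta^{(d+1)/2}e^{1/\sqrt\beta},\qquad F=\frac{\omega(\beta)\,\psi(V(\beta))}W .
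\end{equation}
The lower order factors in $\psi$ and $\omega$ are what will allow us to reach the exponent $d+1$ itself.

\begin{proposition}\label{bound}
There is $v=v(d)$ such that $F\le v$ for every scheme satisfying $(H_d)$, every embedding, and every $\beta\ge2$.
\end{proposition}

{\bf Proof:} Suppose not. Then along a sequence $v\to\infty$ there are schemes satisfying $(H_d)$ for which $F$ takes a value greater than $v$. In each of them, choose the embedding and $\beta\ge2$ so as to maximize $F$. The maximum exists: by compactness and injectivity, $V(\beta)\to1$ uniformly over the embeddings of a fixed scheme as $\beta\to\infty$, so that $F<0$ for large $\beta$.

At the maximum we have $V=V(\beta)>v$, and $\omega(\beta)>v$ because $\psi(V)\le V\le W$. Hence $V\to\infty$ and $\beta\to\infty$. Comparing $\beta$ with $\beta/4$, and noting that $\psi(V)/V$ is increasing, we find
\[
\frac{V(\beta/4)}V\le\frac{\psi(V(\beta/4))}{\psi(V)}\le\frac{\omega(\beta)}{\omega(\beta/4)}\le M.
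\]
Also, with $u=(v/V)^\alpha$,
\[
\gamma=\frac{V\psi'(V)}{\psi(V)}=1+\frac{\alpha u}{1-u}\ \ge\ \gamma_0:=1+\alpha V^{-\alpha},
\]
and $\gamma_0\le2$. Thus Lemmas \ref{euler} and \ref{reg} apply once $v$ is large.

The derivative of $F$ with respect to $\beta$ vanishes, which says that
\[
\frac\gamma V\sum_{z:\,g_{xz}>0}g_{xz}^\beta\,(-2\beta\log g_{xz})=d+1-\beta^{-1/2}.
\]
When $g_{xz}>0$ we have $-2\beta\log g_{xz}\ge|\xi_{xz}|^2$ and $1-g_{xz}^2\le|\xi_{xz}|^2/\beta$. Using (\ref{tail}), we deduce
\[
\tr S_x\le\frac1V\sum_zg_{xz}^\beta|\xi_{xz}|^2+\frac1{\beta V}\sum_zg_{xz}^{\beta-2}|\xi_{xz}|^4\le\frac{d+1-\beta^{-1/2}}{\gamma_0}+O\Big(\frac1\beta\Big).
\]
The sum of the singular values of $TS_x$ is at most $\frac\beta{\beta-2}\tr S_x$, and so is at most $(d+1)/\gamma_0$ for large $\beta$. Consequently at most $d$ of them exceed $1/\gamma_0$, and $1/\gamma_0\le1-\eta$, where $\eta=\frac12\alpha V^{-\alpha}$.

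It follows that $|(I-TS_x)w|\ge\eta|w|$ on a subspace of codimension at most $d$. By the minimax principle, $I-TS_x$ has at most $d$ singular values less than $\eta$. Let $Z_x$ be the span of the corresponding right singular vectors. Every vector $w$ lies within $|(I-TS_x)w|/\eta$ of $Z_x$. Now fix $\ell\ge1$. By Lemma \ref{reg}$(i)$ and $(ii)$, uniformly in $x$,
\begin{equation}\label{flat}
|\xi_{xy}|\le\ell\sigma\quad\Longrightarrow\quad\frac{\operatorname{dist}(\xi_{xy},Z_x)}\sigma\le\frac{C(M)\ell^2\sigma}\eta=O(\ell^2V^{-\alpha})\longrightarrow0 .
\end{equation}

Take $\ell=1$. There are at least $\kappa$ points $y$ with $|\xi_{xy}|=\sigma$. The unit vectors $\xi_{xy}/\sigma$ have mutual distances at least $1$, and they approach a space of dimension at most $d$. If $\kappa>\tau_d$ for infinitely many of our schemes, then a limit gives $\tau_d+1$ unit vectors in $\mathbb R^d$ with mutual distances at least $1$, which is impossible. Otherwise $d=2$ and infinitely many of the schemes are not toroidal. In that case (\ref{flat}) contradicts Proposition \ref{planar} of the next section. \qed

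{\bf Completion of the proof of Theorem \ref{main}:} Put $v_1=2^{1/\alpha}v$, so that $\psi(V)\ge V/2$ for $V\ge v_1$. If $|\hat x-\hat y|\le\rho\le\frac12$, then $g_{xy}\ge e^{-\rho^2}$. Proposition \ref{bound} therefore gives
\begin{equation}\label{almost}
N(\rho)\le eV(\rho^{-2})\le\max\{ev_1,\ 2ev\rho^{d+1}W\}\qquad(0<\rho\le\tfrac12).
\end{equation}
Fix an integer $j>ev_1$, and suppose that $N(\rho)>1$ and $j\rho\le\frac12$. The pairs of distinct points within distance $\rho$ form a graph of the scheme, which is connected. A ball of radius $j$ about $x$ in this graph is not all of $X$, since some $\hat y$ has negative inner product with $\hat x$. The ball thus has more than $j$ points, and $N(j\rho)>ev_1$. By (\ref{almost}), $N(\rho)\le N(j\rho)\le2ev(j\rho)^{d+1}W$. Finally, if $\frac1{2j}<\rho\le1$, then $N(\rho)\le4W\le4(2j\rho)^{d+1}W$. \qed

\section{The planar case}\label{plane}

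It remains to identify the schemes which are nearly planar at the scale of nearest neighbors. The argument is a variant of the classical crystallographic restriction.

\begin{proposition}\label{planar}
Consider a sequence of primitive schemes with embeddings, rescaled to have minimum distance $1$. Suppose that each point $x$ lies in an affine subspace of dimension at most $2$ such that, for each fixed $\ell$, the points within distance $\ell$ of $x$ lie within $o(1)$ of that subspace, uniformly in $x$. Then all but finitely many of the schemes are toroidal.
\end{proposition}

{\bf Proof:} Passing to a subsequence, suppose that none is toroidal. Then every non-diagonal relation $s$ has valency at least $3$. Indeed, if $s$ has valency $1$, then $s\cup s^T$ is a graph of valency at most $2$. If $s$ has valency $2$, then the pairs of distinct points with a common out-neighbor form a graph of valency $1$ or $2$.

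In each scheme choose a relation $s$ whose pairs are at distance $1$, and let $H$ be the graph $s\cup s^T$. As $\tau_2=6$, we may assume that $H$ has a fixed valency $m$ with $3\le m\le6$. If $m<6$, then $s$ is symmetric.

Choose any sequence of base points. For each $\ell$, the number of points within distance $\ell$ of the base point is bounded. Along a subsequence, the configurations and the graphs $H$ therefore converge to a set $Y\subset\mathbb C$ with minimum distance $1$, carrying an $m$-regular graph which we again call $H$. The {\em star} of $y\in Y$ is the set of $m$ unit vectors from $y$ to its neighbors. Any two vectors of a star make an angle of at least $60^\circ$.

Suppose $m<6$. For $(y,y')\in s$, the multiset of distances from $y'$ to the neighbors of $y$ is independent of the pair, by the definition of a scheme. This passes to the limit. Thus every vector $u$ of every star has the same multiset of inner products with the vectors of that star. In particular, the sum of a star has the same inner product with three distinct unit vectors, and so it is zero.

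In each case below we either reach a contradiction, or describe a union of relations $H'$ whose components in $Y$ are grids. In the latter event, the ball of radius $3$ in $H'$ about the base point is eventually that of the grid. Since the base points were arbitrary, $H'$ is eventually locally a grid, contrary to our assumption.

\medskip
{\bf Case 1}: $m=6$. Each star is a regular hexagon, so adjacent points have the same star. The components of $H'=H$ are triangular grids. \hfill$\triangle$

\medskip
{\bf Case 2}: $m=3$. Each star is an equilateral triangle, so adjacent points have opposite stars. Let $H'$ join distinct points having a common $H$-neighbor. Its components are triangular grids. \hfill$\triangle$

\medskip
{\bf Case 3}: $m=5$. Consider the smallest angle occurring in a star. Every vector of the star makes this angle with the same number of others, either one or two. The number is not one, since five vectors cannot be matched in pairs. Hence each star is a regular pentagon. If $0$ and $1$ are adjacent, then $e^{2\pi i/5}$ and $1-e^{-2\pi i/5}$ both lie in $Y$. Their distance is $1-2\cos72^\circ$, which lies strictly between $0$ and $1$. This is a contradiction. \hfill$\triangle$

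\medskip
{\bf Case 4}: $m=4$. Each star consists of two pairs of opposite vectors, meeting at an angle $\phi\in[60^\circ,90^\circ]$ which is the same for all stars. Choose coordinates so that $0$ and $1$ are adjacent and the star of $0$ is $\{\pm1,\pm e^{i\phi}\}$. The star of $1$ is either the same, or else is the different set $\{\pm1,\pm e^{-i\phi}\}$, with $\phi<90^\circ$.

In the first event the edge lies in no triangle. In the second, the points $e^{i\phi}$ and $1-e^{-i\phi}$ of $Y$ are at distance $1-2\cos\phi<1$, so they coincide and the edge lies in a triangle. All edges lie in equally many triangles, so the same alternative holds for every edge. Either way, two steps along a straight line restore the original star. Let $H'$ join points which have a common $H$-neighbor and are at distance greater than $1.9$. In $Y$ these are exactly the ends of the straight paths of length two, and the components of $H'$ are square grids. \hfill$\triangle$

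\medskip
This proves the proposition, and with it Theorem \ref{main}. \qed

\section{Small doubling}\label{doubling}

To prove Theorem \ref{prod} we first find a large set of points which are close together in an embedding. This step is in the spirit of the almost-periodicity lemmas of Sanders \cite{sanders} and of Croot and Sisask \cite{cs}.

\medskip
{\bf Proof of Theorem \ref{prod}:} Let $a=b(1)$ and suppose that $b(2)\le\min\{n/2,Ka\}$. We must bound $\kappa$ in terms of $K$. Lemma \ref{rows}, applied to $B=(I+A)^2$, gives an embedding with $W\le2Ka$. By Cauchy--Schwarz, $|B_x|^2\ge a^4/b(2)\ge a^3/K$.

Fix $x$, and let $U$ be the restriction of $\sqrt{2a}\,(I+A)/|B_x|$ to the vectors supported on the ball of radius $2$ about $x$. Then $\|U\|_2^2=2a^2b(2)/|B_x|^2\le2K^2$. If $y$ is equal or adjacent to $x$, then $\sqrt2\,B_y/|B_x|$ is the image under $U$ of the unit vector $(I+A)e_y/\sqrt a$. Lemmas \ref{rows} and \ref{cover} now give $N(4\eps)\ge ae^{-h(\eps)}$ for all $\eps>0$.

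Let $\eps_0$ be sufficiently small in terms of $K$. By the integral bound in Lemma \ref{cover}, there is $\eps\in[\eps_0e^{-1000K^2},\eps_0]$ with $h(\eps)\le1/(400\eps^2)$. Put $\beta=\eps^{-2}$, which is large but bounded in terms of $K$. Points within distance $4\eps$ have inner product at least $e^{-16\eps^2}$, and so
\[
V(\beta)\ge ae^{-16-\beta/400}.
\]
If the right side is less than $4$, we are done, since $\kappa<a$. Otherwise
\[
\frac{V(\beta)-2}W\ge\frac{e^{-16-\beta/400}}{4K}\ge\frac1M,\qquad\mbox{where }M=\lceil e^{\beta/200}\rceil .
\]
Keeping $\beta$ fixed, pass to an embedding which maximizes $(V(\beta)-2)/W$. It satisfies $V(\beta)>2$ and $V(\beta/4)\le W\le MV(\beta)$, and it satisfies (\ref{fix}) by Lemma \ref{euler}. As $\beta\ge\beta_0+100\log M$, Lemma \ref{reg}$(iii)$ gives $\kappa\le C(M)$. For a given $K$ only finitely many values of $M$ occur. \qed

\section{Concluding remarks}\label{conc}

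Toroidal schemes must be excluded from Theorem \ref{res}. In a cycle, or in a connected graph which is locally a grid, only $O(r)$ edges leave a ball of radius $r$. The Nash-Williams inequality \cite[Chapter 2]{lp} then shows that some resistance is at least a constant times $\log n$, although the valency is at most $6$.

For the sharpness of Theorem \ref{dim}, let $\Lambda$ be one of the lattices $\mathbb Z,A_2,D_4,E_8$, of rank $d=1,2,4,8$. Its automorphism group $\Omega$ is the Weyl group of type $A_1,G_2,F_4,E_8$, and acts absolutely irreducibly. The smallest orbit of a nonzero real vector has size $2,6,24,240$, which equals $\tau_d$ in each case \cite{conway,musin}. For a prime $p$ not dividing $|\Omega|$, reduction modulo $p$ preserves irreducibility and the dimensions of the fixed spaces of subgroups. The orbits of $\Omega$ on differences in $\Lambda/p\Lambda$ therefore give a primitive scheme with $n=p^d$ and $\kappa=\tau_d$. The graph defined by the minimal vectors has $b(r)=O(r^d)$, so $\kappa>\tau_d$ cannot be weakened to $\kappa\ge\tau_d$. The same examples show that the exponent $d+1$ cannot be increased for $d=1,3,7$. For $d=2$ this is shown by the signed permutation matrices acting on $(\mathbb Z/p\mathbb Z)^3$.

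Theorem \ref{res} recovers Theorem \ref{old} only for primitive graphs of valency greater than $12$, and our constants, obtained by compactness, are not explicit. Primitivity cannot simply be dropped. If each vertex of a cycle of length $L$ is replaced by $k/2$ independent copies, the result is a graph of valency $k$ in a scheme, and it has resistances of order at least $L/k^2$. It would be interesting to know whether, for a connected symmetric relation of an arbitrary scheme, a large one- or two-dimensional quotient is the only obstruction to the conclusion of Theorem \ref{res}.

\end{document}
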